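\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\iE}{\tilde{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
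\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[Strong property (T) in $\tilde A_2$-buildings]{Strong property (T), braid relations and uniform convexity in $\tilde{A}_2$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\'ecureux, de la Salle and Witzel that undistorted lattices on $\tilde A_2$-buildings have strong property (T) with respect to all admissible Banach spaces. It consists of one estimate for galleries that run along a wall, followed by a computation with the braid relations, and it makes no distinction between cocompact and non-cocompact lattices. We also show that every uniformly convex Banach space is admissible.
\end{abstract}

\maketitle

\section*{Introduction}

A group has Kazhdan's property (T) if suitable averages over it converge in norm, in every unitary representation, to the projection on the invariant vectors. Lafforgue's \emph{strong property (T)} \cite{Laf08} asks for the same convergence in representations on Hilbert or Banach spaces whose norms may grow at a small exponential rate, see Definition~\ref{def:strongT}. It arose from his work on the Baum--Connes conjecture and has since been applied to expander graphs, to affine actions on Banach spaces \cite{Laf09} and to Zimmer's conjecture \cite{BFH}.

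Lafforgue established the property for $\SL_3$ over a local field and its cocompact lattices. It is now known for all simple algebraic groups of higher rank over local fields and for all their lattices \cite{Liao,dLdlS15,dlS}. The first examples of a different nature were found by L\'ecureux, de la Salle and Witzel \cite{LSW} among the groups acting on $\tilde A_2$-buildings, which need not come from an algebraic group. The purpose of this article is to give a simpler proof of their result.

\begin{maintheorem}[\cite{LSW}]
An undistorted lattice on a locally finite $\tilde A_2$-building $X$ has strong property (T) with respect to each Banach space that is admissible for $X$. For $1<p<\infty$, all subspaces of quotients of $L^p$ spaces, commutative or not, are admissible.
\end{maintheorem}

Admissibility is a decay condition on certain averaging operators at the boundary of $X$. We use it exactly as in \cite{LSW}, see Definition~\ref{def:admissible}. The second assertion of the main theorem is obtained here as a case of the following.

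\begin{introtheorem}\label{thm:convex}
Every uniformly convex Banach space is admissible for every locally finite $\tilde A_2$-building.
\end{introtheorem}

For the building of $\SL_3$ over a local field this is due to Lafforgue \cite{Laf08,Laf09}. For general buildings it appears to be new. The criteria of \cite[\S 5.4]{LSW} rest on Schatten norms and interpolation; they reach some non-reflexive spaces, but are not known to reach all uniformly convex ones. The conjecture made there, that nontrivial type is sufficient, is not settled here. By an argument of Lafforgue we deduce:

\begin{introcorollary}\label{cor:fixed}
Every affine isometric action of an undistorted $\tilde A_2$-lattice on a uniformly convex Banach space has a fixed point.
\end{introcorollary}

The proof in \cite{LSW} follows Lafforgue in averaging equivariant functions over spheres of vertices. The averages are shown to converge by a zig-zag path through the Weyl chamber. A second and longer argument, with several further families of operators, shows that the harmonic functions obtained in the limit are constant on each type. Non-cocompact lattices require a third one, based on a spectral gap, the exponential integrability of a fundamental domain and the two-step representations of \cite{dlS}.

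We work with functions on \emph{chambers}. Let $A_0,A_1,A_2$ be the operators that average over the adjacent chambers of each type. The only estimate we need says that a function which has been averaged along a long strip is almost invariant across the side of the strip:
\[
(1-A_j)(A_iA_jA_k)^{2m}\quad\text{is exponentially small in $m$ if $\{i,j,k\}=\{0,1,2\}$.}
\]
By the braid relations, a high power of $A_1A_2A_1A_0$ can be written so that it begins with a long strip in either of two directions, and also in a third direction once its first letter is removed. Its image is therefore almost invariant under all three $A_j$. This gives both the convergence of the powers and the constancy of the limit. Moreover, the estimate is only needed at one chamber at a time, so the lattice enters through nothing but the finiteness of its covolume. None of the three arguments above is needed.

The proof of the estimate owes its ingredients to \cite{LSW}. From there we take the induction to functions on the building, the idea of averaging over the apex of a flat triangle \cite[\S 6]{LSW}, and the factorization of an operator across such a triangle through biaffine planes \cite[\S 5.1]{LSW}, which is a geometric form of Lafforgue's fast Fourier transform. What we add for Theorem~\ref{thm:convex} is that a mean zero condition is passed on from each factor to the next. Gaining a constant from uniform convexity at each of many scales is familiar from the algebraic setting \cite{Laf08,Opp23,dLdlS23}. The $A_i$ are the normalized generators of the Iwahori--Hecke algebra \cite{IM,Par}, and our braid computation is an instance of the classical fact that dominant translations commute in it. For unitary representations, averages over adjacent chambers have been used to prove property (T) in \cite{Opp24,CLT}, by spectral methods that go back to \cite{Zuk,DJ}. No result of these papers is assumed. The main theorem is derived from textbook facts about buildings and the uniform convexity of non-commutative $L^p$ spaces.

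Section~\ref{sec:buildings} collects the facts about buildings. In Section~\ref{sec:outline} we reduce the main theorem to Theorem~\ref{thm:convex} and a convergence statement on the building, Theorem~\ref{thm:convergence}. Section~\ref{sec:norm} rewrites admissibility in terms of chambers and proves Theorem~\ref{thm:convex}. The estimate for strips is proved in Section~\ref{sec:averaging}, and Theorem~\ref{thm:convergence} in Section~\ref{sec:convergence}.

\section{Chambers in $\tilde A_2$-buildings}\label{sec:buildings}

\subsection{Weyl distance and spheres}

Throughout, $X$ is a locally finite thick building of type $\tilde A_2$. Its vertices have types in $\Z/3\Z$, the link of each vertex is the incidence graph of a projective plane of order $q\ge 2$, and each edge lies in $q+1$ triangles, called \emph{chambers}. The set of chambers is denoted $\cC$.

Let $W=\langle s_0,s_1,s_2\rangle$ be the Coxeter group of type $\tilde A_2$, with word length $\abs{\cdot}$. We identify $W$ with the set of chambers of the tiling $\Sigma$ of the plane by equilateral triangles, so that $w$ and $ws_i$ differ only in their vertex of type $i$. Let $\delta\colon\cC\times\cC\to W$ be the Weyl distance and $d(c,c')=\abs{\delta(c,c')}$ the gallery distance. We have $\delta(c',c)=\delta(c,c')^{-1}$, and we put
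\[
S_w(c)=\{c'\in\cC\mid\delta(c,c')=w\}.
\]
We use the following standard facts, see \cite[Chapters 4, 5 and 11]{AB}, and in particular \cite[Theorem 5.73]{AB} for the last part of (B3).
\begin{itemize}
\item[(B1)] Let $c\in S_w(b)$ and let $s$ be a generator. If $\abs{ws}>\abs{w}$, the $q$ chambers of $S_s(c)$ lie in $S_{ws}(b)$. Otherwise one of them lies in $S_{ws}(b)$ and the others lie in $S_w(b)$.
\item[(B2)] Given a reduced word for $w$, taking endpoints is a bijection from the galleries of that type starting at $c$ to $S_w(c)$. In particular $\#S_w(c)=q^{\abs w}$.
\item[(B3)] Any two simplices lie in an apartment, and apartments are convex. An apartment containing $b$ is identified with $\Sigma$ by $c\mapsto\delta(b,c)$. Three chambers $b,c,c'$ lie in an apartment if and only if $\delta(b,c)\delta(c,c')=\delta(b,c')$.
\item[(B4)] Among the chambers containing a given vertex there is a unique one, say $a$, closest to $b$. It lies in every apartment containing $b$ and the vertex. For every chamber $c$ at the vertex, $\delta(b,c)=\delta(b,a)\delta(a,c)$ and the lengths add.
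\end{itemize}

\subsection{Averaging operators}

For a function $h$ from $\cC$ to a vector space, let $A_wh(c)$ be the mean of $h$ on $S_w(c)$, and write $A_i=A_{s_i}$. By (B2), $A_{ww'}=A_wA_{w'}$ whenever $\abs{ww'}=\abs w+\abs{w'}$. This gives the \emph{braid relations}
\begin{equation}\label{eq:braid}
A_iA_jA_i=A_jA_iA_j\qquad(i\ne j).
\end{equation}
On the $q+1$ chambers around an edge one sees that $qA_i^2=(q-1)A_i+1$. Hence
\begin{equation}\label{eq:quadratic}
A_i^{-1}=qA_i-(q-1)\qquad\text{and}\qquad 1-A_i^2=\tfrac{q-1}{q}(1-A_i).
\end{equation}

\subsection{Triangles and strips}\label{sec:triangles}

A \emph{marking} of $\Sigma$ is one of the six systems of affine coordinates in which the chamber $1$ has vertices $(0,0)$, $(1,0)$, $(0,1)$. Fix a marking and $n\ge1$. Let $\Delta_n$ be the triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$, and call the side opposite the origin its \emph{far side}. Let $u_n$ and $v_n$ be the chambers of $\Delta_n$ at $(n,0)$ and $(0,n)$, and let $u_n'$ and $v_n'$ be their mirror images in the far side, see Figure~\ref{fig:triangle}.

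\begin{figure}[htb]
\centering
\begin{tikzpicture}[x={(0.75cm,1.3cm)},y={(-0.75cm,1.3cm)},font=\small]
\fill[black!10] (3,0)--(4,0)--(0,4)--(0,3)--cycle;
\foreach \k in {0,...,5}{
  \draw[black!40] (\k,0)--(0,\k);
  \draw[black!40] (\k,0)--(\k,{5-\k});
  \draw[black!40] (0,\k)--({5-\k},\k);
}
\draw[thick] (0,0)--(4,0)--(0,4)--cycle;
\node at (0.33,0.33) {$1$};
\node at (3.33,0.33) {$u_n$};
\node at (0.33,3.33) {$v_n$};
\node at (3.67,0.67) {$u_n'$};
\node at (0.67,3.67) {$v_n'$};
\node at (4.36,0.36) {$u_{n+1}$};
\node at (0.36,4.36) {$v_{n+1}$};
\node[anchor=north] at (0,0) {$(0,0)$};
\node[anchor=west] at (4,0) {$(n,0)$};
\node[anchor=east] at (0,4) {$(0,n)$};
\end{tikzpicture}
\caption{The triangle $\Delta_n$ for $n=4$. The strip from $u_n$ to $v_n$ is shaded.}
\label{fig:triangle}
\end{figure}

A gallery that runs along the strip between two consecutive parallel walls crosses no wall twice, so it is minimal. This applies to the galleries
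\begin{equation}\label{eq:galleries}
u_1,u_1',u_2,u_2',\dots,\qquad v_1,v_1',v_2,v_2',\dots,\qquad u_{n+1},u_n',\dots,v_n',v_{n+1}.
\end{equation}
In particular $\abs{u_n}=\abs{v_n}=2n-2$ and $\abs{u_n'}=\abs{v_n'}=2n-1$.

Let $i,j,k$ be the types of $(n,0)$, $(n-1,0)$, $(n-1,1)$. For fixed $n$, each ordering $(i,j,k)$ of the three types arises from one of the markings. The strip from $u_n$ to $v_n$ spells the reduced word
\[
w=s_is_js_ks_is_js_k\cdots\qquad(2n-2\text{ letters}).
\]
We have $u_n'=u_ns_j$ and $v_n'=v_ns$ for some generator $s$. The reflection in the far side preserves Weyl distances, and its wall does not separate $u_n$ from $v_n$. Therefore
\begin{equation}\label{eq:words}
u_n^{-1}v_n=(u_n')^{-1}v_n'=w,\qquad (u_n')^{-1}v_n=s_jw=ws,\qquad\abs{ws}=\abs w+1.
\end{equation}
Thus each of $u_n$ and $v_n'$ lies on a minimal gallery from $u_n'$ to $v_n$.

\subsection{Lattices}

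A \emph{lattice} on $X$ is a group $\Gamma$ that acts on $X$ with finite stabilizers so that $\sum_x 1/\#\Gamma_x<\infty$, where $x$ runs over representatives of the vertex orbits. Its type-preserving elements form a subgroup of finite index, which is again a lattice. If $\Gamma$ preserves types, then
\[
\vol(\Gamma):=\sum_{c\in\Gamma\backslash\cC}\frac1{\#\Gamma_c}<\infty.
\]
Indeed, by the orbit--stabilizer formula this sum is $(q+1)(q^2+q+1)$ times the corresponding sum over the vertices of type $0$.

We fix a chamber $c_0$ and write $d(c)=d(c_0,c)$. A lattice is \emph{undistorted} if it is finitely generated (which is automatic, see Remark~\ref{rem:T}) and its word length satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:undistorted}
\abs\gamma\le\kappa\,(d(\gamma c_0)+1)\qquad(\gamma\in\Gamma).
\end{equation}
Using the CAT(0) distance instead of the gallery distance gives the same notion, as the two are quasi-isometric.

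\section{Outline of the argument}\label{sec:outline}

\subsection{Strong property (T) and admissible spaces}

The following two definitions are those of \cite{LSW}. Banach spaces may be real or complex.

\begin{definition}\label{def:strongT}
A finitely generated group $\Gamma$ has \emph{strong property (T)} with respect to a class $\mathcal E$ of Banach spaces if there are $\alpha_0>0$ and finitely supported probability measures $\mu_m$ on $\Gamma$ with the following property. Whenever $\pi$ is a representation of $\Gamma$ on some $E\in\mathcal E$ with $\sup_\gamma e^{-\alpha_0\abs\gamma}\norm{\pi(\gamma)}<\infty$, the operators $\pi(\mu_m)$ converge in norm to a projection onto the space $E^\Gamma$ of invariant vectors.
\end{definition}

Let $o$ be a vertex, and consider the rays from $o$ that run along a wall of some apartment. Let $\cP$ be the set of those along which the type increases by one at each step, and $\cL$ the set of those along which it decreases by one. Write $p_n$ for the vertex of a ray $p$ at distance $n$ from $o$. Each of $\cP$ and $\cL$ carries the probability measure for which this vertex is uniformly distributed for every $n$. For $p\in\cP$, $\ell\in\cL$ and $n\ge1$, write $p\sim_n\ell$ if $o,p_n,\ell_n$ are the vertices of an equilateral triangle in an apartment. Note that $p\sim_{n+1}\ell$ implies $p\sim_n\ell$. Let $(p,\ell)_o$ be the supremum of these $n$, or $0$ if there is none. For a Banach space $E$ and $n\ge0$ define
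\[
T_{o,n}\colon L^2(\cL;E)\to L^2(\cP;E),\qquad T_{o,n}f(p)=\E[f(\ell)\mid(p,\ell)_o=n].
\]

\begin{definition}\label{def:admissible}
Let $\theta>0$. The space $E$ is \emph{$\theta$-admissible} if $\norm{T_{o,n}-T_{o,n+1}}=O(e^{-\theta n})$ uniformly in $o$ and $n$, and the same holds with $\cP$ and $\cL$ exchanged. It is \emph{admissible} if it is $\theta$-admissible for some $\theta>0$.
\end{definition}

\subsection{The convergence statement}\label{sec:setting}

Let $\Gamma$ be a type-preserving lattice, let $E$ be $\theta$-admissible and let $0\le\alpha<\theta/10$. Let $\pi$ be a representation of $\Gamma$ on $E$ such that
\begin{equation}\label{eq:growth}
\norm{\pi(\gamma)}\le Ce^{\alpha d(\gamma c_0)}\qquad(\gamma\in\Gamma).
\end{equation}
We denote by $\iE$ the space of functions $h\colon\cC\to E$ that satisfy
\[
h(\gamma c)=\pi(\gamma)h(c)\qquad\text{and}\qquad\norm h:=\sup_{c}e^{-\alpha d(c)}\norm{h(c)}<\infty.
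\]
Each $A_i$ acts on $\iE$ with norm at most $e^\alpha$, and has a bounded inverse by \eqref{eq:quadratic}. Put
\[
Z=A_1A_2A_1A_0\qquad\text{and}\qquad\beta=3(\theta-10\alpha)>0.
\]

\begin{theorem}\label{thm:convergence}
In this setting, for every $h\in\iE$ the functions $Z^{3m}h$ converge pointwise to a constant $Ph\in E^\Gamma$. There is $K$, independent of $h$ and $m$, such that
\[
\norm{Z^{3m}h(c_0)-Ph}\le Ke^{-\beta m}\norm h.
\]
\end{theorem}

The theorem will be proved in Section~\ref{sec:convergence}. We first derive the statements of the introduction from it and Theorem~\ref{thm:convex}.

\begin{proof}[Proof of the main theorem]
Let $\Gamma$ be a lattice satisfying \eqref{eq:undistorted} and let $\Gamma_0$ be its type-preserving subgroup. For $c\in\cC$, let $\nu_c$ be the uniform probability measure on the finite set of those $\gamma\in\Gamma_0$ that minimize $d(\gamma c_0,c)$. Then $\nu_{\gamma c}=\gamma\nu_c$ for $\gamma\in\Gamma_0$. Comparing with the identity element shows that $d(\gamma c_0)\le2d(c)$ on the support of $\nu_c$. Let $\mu_m$ be the value at $c_0$ of $Z^{3m}$ applied to the function $c\mapsto\nu_c$. It is a finitely supported probability measure on $\Gamma_0$.

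Let $E$ be $\theta$-admissible, and put $\alpha=\theta/11$ and $\alpha_0=\alpha/(2\kappa)$. A representation $\pi$ as in Definition~\ref{def:strongT} satisfies $\norm{\pi(\gamma)}\le Ce^{\alpha d(\gamma c_0)/2}$ for some $C$, so Theorem~\ref{thm:convergence} applies to $\Gamma_0$. For $\xi\in E$ the function $h_\xi(c)=\pi(\nu_c)\xi$ lies in $\iE$, and
\[
\norm{h_\xi}\le C\norm\xi,\qquad\pi(\mu_m)\xi=Z^{3m}h_\xi(c_0).
\]
Hence $\pi(\mu_m)$ converges in norm to an operator with values in $E^{\Gamma_0}$. Let $\nu$ be the uniform probability measure on a set of representatives of $\Gamma/\Gamma_0$. Then $\pi(\nu*\mu_m)$ converges in norm to an operator with values in $E^\Gamma$. Every $\pi(\nu*\mu_m)$ is the identity on $E^\Gamma$, so the limit is a projection onto $E^\Gamma$. This proves strong property (T) with respect to the class of all $\theta$-admissible spaces.

For $1<p<\infty$ the $L^p$ space of any von Neumann algebra is uniformly convex \cite[\S 5]{PX}, and uniform convexity passes to closed subspaces and to quotients. So the second assertion follows from Theorem~\ref{thm:convex}.
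\end{proof}

\begin{remark}\label{rem:T}
Undistortedness served only to bound $\norm{\pi(\gamma)}$ in terms of $d(\gamma c_0)$. For unitary $\pi$ the argument therefore applies to every lattice. If $\pi$ has almost invariant vectors, then $\norm{\pi(\nu*\mu_m)}=1$ for all $m$, so the limit is nonzero. We recover the fact \cite[\S 9.1]{LSW} that all $\tilde A_2$-lattices have property (T), and hence are finitely generated.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
We argue as in \cite{Laf09}. Let $\mathbb K$ be the scalar field. An affine isometric action on $E$ is the restriction to $E\times\{1\}$ of a linear representation $\pi$ on the admissible space $E\oplus\mathbb K$, and $\norm{\pi(\gamma)}=O(1+\abs\gamma)$. For the measures of Definition~\ref{def:strongT}, the limit of $\pi(\mu_m)(0,1)$ is an invariant vector in $E\times\{1\}$.
\end{proof}

\section{Norm estimates around a base chamber}\label{sec:norm}

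No group is involved in this section. Finite sets carry their uniform probability measures.

\subsection{Operators between spheres}

For $b\in\cC$ and $u,v\in W$ define
\[
R^b_{u,v}\colon L^2(S_v(b);E)\to L^2(S_u(b);E)
\]
by letting $R^b_{u,v}f(c)$ be the mean of $f$ on $S_v(b)\cap S_{u^{-1}v}(c)$. We omit $b$ when it is fixed.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}
\item\label{item:count} For $c\in S_u(b)$, the set $S_v(b)\cap S_{u^{-1}v}(c)$ has $q^{(\abs{u^{-1}v}+\abs v-\abs u)/2}$ elements.
\item\label{item:product} If $x$ lies on a minimal gallery from $u$ to $v$, then $R_{u,v}=R_{u,x}R_{x,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a minimal gallery from $u$ to $v$ in $\Sigma$, passing through $x$ in the second case. Its type is a reduced word for $u^{-1}v$. Follow a gallery of this type from $c$. By (B1), at each step the Weyl distance from $b$ is either multiplied by the current letter or left unchanged. A proper subword is too short to represent $u^{-1}v$, so the gallery ends in $S_v(b)$ exactly when the first alternative occurs at every step. There are $q$ ways to make such a step if it increases the length, and one way if it decreases it. With (B2) this gives \eqref{item:count}. It also shows that making these choices uniformly, one after the other, produces a uniformly distributed endpoint, which gives \eqref{item:product}.
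\end{proof}

In particular, if $v$ lies on a minimal gallery from $1$ to $u$, then $R_{u,v}$ is the isometric embedding induced by the natural map $S_u(b)\to S_v(b)$, and $R_{v,u}$ is the conditional expectation that averages over its fibers.

For a marking and $n\ge1$ we put
\begin{equation}\label{eq:D}
D_n^b=R^b_{u_n',v_n'}-R^b_{u_n',v_n}R^b_{v_n,v_n'}.
\end{equation}
By \eqref{eq:words} and Lemma~\ref{lem:R}, the operator $R_{u_n',v_n}$ can be factored in two ways:
\begin{equation}\label{eq:two_ways}
R_{u_n',v_n}=R_{u_n',u_n}R_{u_n,v_n}=R_{u_n',v_n'}R_{v_n',v_n}.
\end{equation}

\subsection{Admissibility in terms of chambers}

\begin{proposition}\label{prop:dictionary}
A Banach space $E$ is $\theta$-admissible if and only if there is $L$ such that
\begin{equation}\label{eq:local}
\norm{D_n^b}\le Le^{-\theta n}
\end{equation}
for all $n\ge1$, all $b\in\cC$ and all six markings.
\end{proposition}

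\begin{proof}
Fix a vertex $o$, and use the marking in which $(0,0)$, $(1,0)$, $(0,1)$ have the types of $o$, $p_1$, $\ell_1$. Varying $o$ and exchanging $\cP$ with $\cL$ accounts for all markings and all chambers.

For a chamber $b$ at $o$, let $\cP^b$ and $\cL^b$ consist of the rays whose first edge lies in $b$. For such a ray $p$, let $c_n(p)$ be the chamber at $p_n$ that is closest to $b$. If $p\in\cP^b$, then in an apartment containing $b$ and $p_n$ we have $p_r=(r,0)$ and $c_r(p)=u_r$ for $1\le r\le n$, by (B3) and (B4). Every chamber of $S_{u_n}(b)$ arises as some $c_n(p)$, since it lies in an apartment with $b$. As $p_n$ and $c_n(p)$ determine each other, $L^2(S_{u_n}(b);E)$ is the space of functions on $\cP^b$ that depend only on $p_n$. The inclusion of level $n$ into level $n+1$ is $R_{u_{n+1},u_n}$. The same holds for $\cL^b$ and $v_n$. By (B3), we have $p\sim_n\ell$ if and only if $\{o,p_1,\ell_1\}$ is a chamber $b$ and
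\begin{equation}\label{eq:incidence}
\delta(c_n(p),c_n(\ell))=u_n^{-1}v_n.
\end{equation}
For given $p\in\cP^b$, this holds for a proportion $q^{n-1}/q^{2n-2}=q^{1-n}$ of the rays $\ell\in\cL^b$, by Lemma~\ref{lem:R}.

For $n\ge1$ put $M_nf(p)=\E[f(\ell)\mid p\sim_n\ell]$ and $N_n=M_{n+1}-M_n$. The count just made is symmetric in $p$ and $\ell$, so the $M_n$ and the $T_{o,n}$ are contractions by Jensen's inequality. It also gives $M_n=\frac{q-1}qT_{o,n}+\frac1qM_{n+1}$. Hence
\[
N_n-\tfrac1qN_{n+1}=\tfrac{q-1}q(T_{o,n+1}-T_{o,n}),\qquad
N_n=\tfrac{q-1}q\sum_{r\ge0}q^{-r}(T_{o,n+r+1}-T_{o,n+r}).
\]
So we may replace $T_{o,n}-T_{o,n+1}$ by $N_n$ in Definition~\ref{def:admissible}.

Write $N_n$ as a block matrix according to the values of $p_1$ and $\ell_1$. The only blocks that can be nonzero are those indexed by the chambers $b$ at $o$, and there are $q+1$ of these in each row and column. By \eqref{eq:incidence}, the block of $b$ is the conditional expectation on level $n+1$, followed by $\frac1{q+1}$ times
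\[
R_{u_{n+1},v_{n+1}}-R_{u_{n+1},u_n}R_{u_n,v_n}R_{v_n,v_{n+1}}=R_{u_{n+1},u_n'}\,D_n^b\,R_{v_n',v_{n+1}}.
\]
The equality follows from \eqref{eq:two_ways} and from Lemma~\ref{lem:R} applied to the galleries \eqref{eq:galleries}. The factors surrounding $D_n^b$ are an isometric embedding and a conditional expectation, so the block has norm exactly $\norm{D_n^b}/(q+1)$. Therefore
\[
\frac1{q+1}\max_{b\ni o}\norm{D_n^b}\le\norm{N_n}\le\max_{b\ni o}\norm{D_n^b},
\]
the upper bound by the Cauchy--Schwarz inequality. The proposition follows.
\end{proof}

\subsection{Uniformly convex spaces}

This paragraph is not needed for Theorem~\ref{thm:convergence}. Let $a=(p^0,\ell^0)$ be an incident point-line pair in a projective plane of order $q$. Let $P^a$ be the set of the $q^2$ points off $\ell^0$, and $L^a$ the set of the $q^2$ lines that miss $p^0$; this is the \emph{biaffine plane} of \cite{LSW}. Each element of one set is incident with $q$ elements of the other. Call two lines of $L^a$ \emph{parallel} if they meet $\ell^0$ in the same point. There are $q$ parallel classes, and lines from different classes meet in $P^a$. For $f\colon L^a\to E$ and $p\in P^a$, let $Rf(p)$ be the mean of $f$ over the lines of $L^a$ through $p$.

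\begin{lemma}\label{lem:biaffine}
If $E$ is uniformly convex, there is $0<\rho<1$, depending only on $E$ and $q$, such that $\norm{Rf}_2\le\rho\norm f_2$ whenever $f$ has sum zero on every parallel class.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<1$ such that any two vectors of the unit ball at distance at least $1$ have a midpoint of norm at most $1-\varepsilon$. If $\norm\xi=1$, $\norm\eta=t\le1$ and $\norm{\xi-\eta}\ge1$, then
\begin{equation}\label{eq:gain}
\frac{\norm\xi^2+\norm\eta^2}2-\Big\lVert\frac{\xi+\eta}2\Big\rVert^2\ge\frac{\varepsilon^2}4.
\end{equation}
Indeed, the left-hand side is at least $(1-t)^2/4$ by the triangle inequality, which settles the case $t\le1-\varepsilon$. Otherwise it is at least $(1-(1-\varepsilon)^2)/2\ge\varepsilon/2$.

Scale $f\neq0$ so that its largest value has norm $\norm{f(\ell)}=1$. Since $f$ has mean zero on a parallel class not containing $\ell$, some line $\ell'$ of that class satisfies $\norm{f(\ell)-f(\ell')}\ge1$. For every $p\in P^a$, convexity bounds $\norm{Rf(p)}^2$ by the mean of $\norm{f(\cdot)}^2$ over the lines through $p$. For $p=\ell\cap\ell'$ we may first replace both $f(\ell)$ and $f(\ell')$ by their midpoint, and by \eqref{eq:gain} this improves the bound by $\varepsilon^2/(2q)$. Averaging over $p$ and using $\norm f_2\le1$, we get
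\[
\norm{Rf}_2^2\le\norm f_2^2-\frac{\varepsilon^2}{2q^3}\le\Big(1-\frac{\varepsilon^2}{2q^3}\Big)\norm f_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Fix $b$, $n$ and a marking. Number the edges of the far side of $\Delta_n$ consecutively, starting at $(0,n)$. Let $y_r$ and $x_r$ be the chambers on the $r$-th edge that lie inside and outside $\Delta_n$ respectively. Thus $y_1=v_n$, $x_1=v_n'$ and $x_n=u_n'$. Put $F_r=\ker R_{y_r,x_r}$. We claim that, for $1\le r<n$, the operator $R_{x_{r+1},x_r}$ maps $F_r$ into $F_{r+1}$ and has norm at most $\rho$ on $F_r$.

Let $z$ be the chamber between $y_r$ and $y_{r+1}$. Of the six chambers at the vertex $(r,n-r)$, it is the one closest to $1$. There are generators $s\neq t$ with
\[
y_r=zs,\qquad x_r=zst,\qquad y_{r+1}=zt,\qquad x_{r+1}=zts.
\]
The chambers $y_{r+1}$ and $x_r$ are opposite at this vertex, so both ways around it are minimal galleries. Lemma~\ref{lem:R} gives
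\[
R_{y_{r+1},x_{r+1}}R_{x_{r+1},x_r}=R_{y_{r+1},x_r}=R_{y_{r+1},y_r}R_{y_r,x_r},
\]
which proves the first half of the claim.

By (B4), the operators $R_{x_{r+1},x_r}$ and $R_{y_r,x_r}$ are the direct sums, over $a\in S_z(b)$, of the operators $R^a_{ts,st}$ and $R^a_{s,st}$, which act within the link of one vertex of $a$. Regard the chambers at that vertex as incident point-line pairs, with $s$ changing the point and $t$ the line, and write $a=(p^0,\ell^0)$. Then
\[
S_{st}(a)=\{(\ell\cap\ell^0,\ell)\mid\ell\in L^a\},\qquad S_{ts}(a)=\{(p,pp^0)\mid p\in P^a\}.
\]
The Weyl distance from $(p,pp^0)$ to $(\ell\cap\ell^0,\ell)$ equals $(ts)^{-1}st=ts$ exactly when $p$ lies on $\ell$. So $R^a_{ts,st}$ is the operator $R$ of Lemma~\ref{lem:biaffine}, while $R^a_{s,st}$ takes the means over the parallel classes. That lemma proves the second half of the claim.

Now \eqref{eq:two_ways} and Lemma~\ref{lem:R} give
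\[
D_n^b=R_{x_n,x_{n-1}}\cdots R_{x_2,x_1}\,(1-R_{x_1,y_1}R_{y_1,x_1}).
\]
The last factor has norm at most $2$, and it takes values in $F_1$ because $R_{y_1,x_1}R_{x_1,y_1}=1$. Hence $\norm{D_n^b}\le2\rho^{n-1}$, and $E$ is admissible by Proposition~\ref{prop:dictionary}.
\end{proof}

\section{Averaging over the base chamber}\label{sec:averaging}

We now let $b$ vary in order to pass from the $R^b_{u,v}$ to the $A_w$. The operators $R^b_{u,v}$ and $D_n^b$ are applied to a function on $\cC$ by restricting it to the appropriate sphere.

\begin{lemma}\label{lem:average}
For $h\colon\cC\to E$, $c\in\cC$ and $u,v\in W$, the mean of $R^b_{u,v}h(c)$ over $b\in S_{u^{-1}}(c)$ is $A_{u^{-1}v}h(c)$.
\end{lemma}

\begin{proof}
The mean is a convex combination of the values $h(c')$ with $c'\in S_{u^{-1}v}(c)$. By Lemma~\ref{lem:R}\eqref{item:count}, the weight of $c'$ is proportional to the number of chambers $b$ in $S_{v^{-1}}(c')\cap S_{u^{-1}}(c)$. This number does not depend on $c'$, by the same lemma with $(c',v^{-1}u,v^{-1})$ in place of $(b,u,v)$.
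\end{proof}

From here on we are in the setting of \S\ref{sec:setting}.

\begin{proposition}\label{prop:strip}
For every chamber $c$ there is $K_c$ such that, for all $h\in\iE$, all $m\ge0$ and every ordering $(i,j,k)$ of the types,
\[
\norm{(1-A_j)(A_iA_jA_k)^{2m}h(c)}\le K_c\,e^{-3(\theta-8\alpha)m}\norm h.
\]
\end{proposition}

\begin{proof}
Let $n=3m+1$ and take the marking that gives the ordering $(i,j,k)$ in \S\ref{sec:triangles}, so that $A_w=(A_iA_jA_k)^{2m}$. Write $u=u_n'$ and $B=S_{u^{-1}}(c)$. By \eqref{eq:words} we have $A_{ws}=A_wA_s=A_jA_w$. Applying Lemma~\ref{lem:average} to both terms of \eqref{eq:D}, and noting that $R^b_{v_n,v_n'}h$ is the restriction of $A_sh$, we get
\begin{equation}\label{eq:mean}
\frac1{\#B}\sum_{b\in B}D_n^bh(c)=(A_w-A_{ws}A_s)h(c)=(1-A_j^2)A_wh(c).
\end{equation}
In view of \eqref{eq:quadratic}, it is enough to bound the left-hand side.

We do so one $\Gamma$-orbit at a time. Fix $b\in B$. The elements of $B\cap\Gamma b$ are the chambers $\gamma^{-1}b$ with $\gamma c\in S_u(b)$, and each is obtained from $\#\Gamma_b$ elements $\gamma$. Such a $\gamma$ satisfies $d(c,\gamma c)\le4n$, so $d(\gamma^{-1}c_0)\le2d(c)+4n$. By equivariance and \eqref{eq:growth},
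\[
\norm{D_n^{\gamma^{-1}b}h(c)}=\norm{\pi(\gamma^{-1})D_n^bh(\gamma c)}\le Ce^{\alpha(2d(c)+4n)}\norm{D_n^bh(\gamma c)}.
\]
A chamber of $S_u(b)$ equals $\gamma c$ for at most $\#\Gamma_c$ elements $\gamma$, and $\#B=\#S_u(b)$. Therefore
\[
\frac1{\#B}\sum_{b'\in B\cap\Gamma b}\norm{D_n^{b'}h(c)}\le\frac{\#\Gamma_c}{\#\Gamma_b}\,Ce^{\alpha(2d(c)+4n)}\cdot\frac1{\#S_u(b)}\sum_{c'\in S_u(b)}\norm{D_n^bh(c')}.
\]
The last mean is at most the $L^2$ norm of $D_n^bh$. The sphere $S_{v_n'}(b)$ lies within distance $4n$ of $c$, so by \eqref{eq:local} this norm is at most $Le^{-\theta n}e^{\alpha(d(c)+4n)}\norm h$. Summing over the orbits that meet $B$, we find that \eqref{eq:mean} has norm at most
\[
\#\Gamma_c\,\vol(\Gamma)\,CL\,e^{3\alpha d(c)}\,e^{-(\theta-8\alpha)n}\norm h.\qedhere
\]
\end{proof}

\section{Convergence to a constant function}\label{sec:convergence}

Put $U=(A_1A_2A_0)^2$ and $V=(A_2A_1A_0)^2$.

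\begin{lemma}\label{lem:commute}
We have $UV=VU=Z^3$.
\end{lemma}

\begin{proof}
We write only the indices and apply \eqref{eq:braid} to the underlined letters:
\[
UV=1201\,\underline{202}\,10210=12\,\underline{010}\,2\,\underline{010}\,210=1210\,1210\,1210=Z^3.
\]
Exchanging the indices $1$ and $2$ exchanges $U$ and $V$, and it fixes $Z$ by \eqref{eq:braid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
For two sequences of functions $f_m,g_m\colon\cC\to E$ depending on $h$, write $f_m\approx g_m$ if for every chamber $c$
\[
\norm{f_m(c)-g_m(c)}=O(e^{-\beta m}\norm h),
\]
with a constant that may depend on $c$ but not on $m$ or $h$. This relation is preserved by each $A_i$, whose value at a chamber involves finitely many chambers, and hence by $A_i^{-1}=qA_i-(q-1)$.

Let $h_m=Z^{3m}h$. By Lemma~\ref{lem:commute},
\begin{align*}
h_m&=(A_2A_1A_0)^{2m}\,U^mh,\\
h_m&=(A_1A_2A_0)^{2m}\,V^mh,\\
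A_1^{-1}h_m&=(A_2A_0A_1)^{2m}\,A_1^{-1}V^mh.
\end{align*}
The functions $U^mh$, $V^mh$ and $A_1^{-1}V^mh$ have norm $O(e^{6\alpha m}\norm h)$ in $\iE$, and $3(\theta-8\alpha)-6\alpha=\beta$. So Proposition~\ref{prop:strip}, applied to the three lines in turn, gives
\[
A_1h_m\approx h_m,\qquad A_2h_m\approx h_m,\qquad A_0A_1^{-1}h_m\approx A_1^{-1}h_m.
\]
The first relation implies $A_1^{-1}h_m\approx h_m$, which turns the third into $A_0h_m\approx h_m$. Thus
\begin{equation}\label{eq:invariant}
A_ih_m\approx h_m\qquad(i=0,1,2).
\end{equation}
As $Z^3$ is a product of twelve of the $A_i$, it follows that $h_{m+1}=Z^3h_m\approx h_m$. Summing a geometric series, we see that $h_m$ converges pointwise to a function $h_\infty$ and that $h_m\approx h_\infty$. At $c_0$ this is the asserted rate.

By \eqref{eq:invariant} we have $A_ih_\infty=h_\infty$ for all $i$. In other words, the value of $h_\infty$ at a chamber equals its mean over the $q+1$ chambers around any edge of that chamber. So $h_\infty$ agrees on adjacent chambers and is constant. It is also equivariant, so its value lies in $E^\Gamma$.
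\end{proof}

\end{document}
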